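\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}
\newtheorem*{cvn}{Convention}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bk}{\mathbf k}
\newcommand{\tN}{\widetilde N}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\tfrac{\sqrt3}{2}}
\DeclareMathOperator{\sign}{sign}
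\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}

\begin{document}

\title[Rigidity beyond the Clifford bound]{Topological rigidity of hypersurfaces of spheres\\ beyond the Clifford bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed immersed hypersurface of $\Ss^{n+1}$ ($n\ge2$) whose principal radii lie in an interval of length less than $\frac{2\pi}{3}$ is homeomorphic to a sphere or to a product of two spheres. In particular, this holds if all principal curvatures are less than $\sqrt3$ in absolute value. The result extends from $\frac\pi2$ to $\frac{2\pi}3$ the range covered by a rigidity theorem of Z\"uhlke. The constant is optimal in every dimension: any longer interval allows infinitely many topological types.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{cvn}
The letter $N$ always denotes a smooth, connected, oriented manifold of dimension $n\ge2$. A hypersurface is an immersion $f\colon N^n\to\Ss^{n+1}$ into the unit sphere, and $\nu$ is a unit normal field along it. We give $N$ the induced metric.
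\end{cvn}

\subsection*{Topological rigidity}
By a theorem of do Carmo and Warner \cite{CarWar}, a closed hypersurface of $\Ss^{n+1}$ with nonnegative principal curvatures is an embedded sphere. Z\"uhlke showed that what forces $N$ to be a sphere is the size of the range of the curvatures, measured as follows.

\begin{dfn}[principal radii]
An element $\rho\in\R/\pi\Z$ is a \emph{principal radius} of $f$ if $\cot\rho$ occurs as a principal curvature. As in \cite{Zuehlke}, $J(f)\subset\R/\pi\Z$ is a shortest interval containing all of them.
\end{dfn}

\begin{thm}[Z\"uhlke \cite{Zuehlke}]\label{T:Z}
If $f\colon N^n\to\Ss^{n+1}$ is a complete hypersurface and $J(f)$ has length less than $\frac\pi2$, then $N$ is diffeomorphic to $\Ss^n$.
\end{thm}

The Clifford products $\Ss^d\times\Ss^{n-d}$ appear at length $\frac\pi2$. After a normal translation, length $\ell$ corresponds to focal radius $\frac12(\pi-\ell)$, and the borderline focal radius $\frac\pi4$ has since been studied by several authors. Zhu \cite{Zhu} treated immersed $2$-tori, and Ge \cite{Ge} treated embedded hypersurfaces in terms of their normal injectivity radius. Chow and Wan \cite{ChowWan} proved, for a class of ambient spaces including $\Ss^{n+1}$, that a closed hypersurface with a nonzero intermediate Betti number has focal radius at most $\frac\pi4$, with equality only if it is locally a Clifford product. The pointwise form of the bound $\frac\pi2$ is positivity of the sectional curvature, for which see Andrews \cite{Andrews}.

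Above $\frac\pi2$ there are obstructions for special manifolds, such as tori of large dimension \cite{Gromov,GromovL}. However, we know of no classification for any length greater than $\frac\pi2$, even for surfaces. Our main result provides one up to the point where the list becomes infinite.

\begin{thm}[topological rigidity up to $\frac{2\pi}3$]\label{T:main}
Let $N^n$ be closed and let $f\colon N\to\Ss^{n+1}$ be an immersion such that $J(f)$ has length less than $\frac{2\pi}3$. Then $N$ is homeomorphic to $\Ss^n$ or to $\Ss^d\times\Ss^{n-d}$ for some $1\le d\le\frac n2$. ``Homeomorphic'' can be replaced by ``diffeomorphic'' if $n\le3$, and also in the product case if $d\ge2$ and $n\ge5$.
\end{thm}

For instance, a closed surface of genus at least $2$ immersed in $\Ss^3$ has a principal curvature of absolute value at least $\sqrt3$.

\begin{exm}[sharpness]\label{E:sharp}
Cartan's minimal isoparametric hypersurfaces \cite{Cartan}, of dimensions $3,6,12,24$, have principal radii $\frac\pi6,\frac\pi2,\frac{5\pi}6$ and total mod~$2$ Betti number $6$. So the inequality in Theorem \ref{T:main} must be strict.

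Now let $n\ge2$ be arbitrary and $0<r<\frac\pi3$. Remove from a great $\Ss^2\subset\Ss^{n+1}$ three open discs of radius $r$ whose centers are equally spaced on a great circle. A point of $\Ss^{n+1}$ at distance less than $r$ from the resulting pair of pants $P$ has a unique nearest point in $P$. Hence the boundary of the $\frac r2$-neighborhood of $P$ is touched at each point, from both sides, by balls of radius $\frac r2$. It is thus a $C^{1,1}$ hypersurface with principal curvatures bounded by $\cot\frac r2$ in absolute value. Averaging its signed distance function over rotations close to the identity, one obtains a smooth hypersurface for which this bound is only slightly larger.

This hypersurface is a connected sum of two copies of $\Ss^1\times\Ss^{n-1}$, and its finite covers are the connected sums of $g\ge2$ copies. Letting $r\to\frac\pi3$ and taking normal translates, we see that all of these manifolds can be immersed with principal radii in any given interval $J\subset(0,\pi)$ of length greater than $\frac{2\pi}3$.
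\end{exm}

The first question at the end of \cite{Zuehlke} asks whether every closed manifold that immerses in $\Ss^{n+1}$ also does so with principal radii in a prescribed interval of length greater than $\frac\pi2$. The answer is negative in every dimension. Indeed, Theorem \ref{T:main}, together with the round spheres and the Clifford products, gives the following.

\begin{crl}
Let $J\subset(0,\pi)$ be an open interval with length in $\big(\frac\pi2,\frac{2\pi}3\big]$. Up to homeomorphism, the closed manifolds $N^n$ which can be immersed in $\Ss^{n+1}$ with principal curvatures in $\cot J$ are exactly $\Ss^n$ and the products $\Ss^d\times\Ss^{n-d}$, $0<d<n$.\qed
\end{crl}

\begin{rmk}
In the range of Theorem \ref{T:Z}, completeness implies compactness, and a suitable normal translate of $f$ is an embedding. Both facts fail in our range, as the covers of $\Ss^1\times\Ss^{n-1}$ show. Theorem \ref{T:Z} also excludes exotic spheres, which we are unable to do.
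\end{rmk}

\begin{rmk}
Petrunin \cite{Petrunin} proved that a closed submanifold of a euclidean unit ball with normal curvatures less than $2/\sqrt3$ is homeomorphic to a sphere. If it lies in $\Ss^{n+1}$ with codimension at least $2$, then a suitable tube around it satisfies the hypothesis of Theorem \ref{T:main}. His extremal examples are the focal sets of Cartan's hypersurfaces. Inequality \eqref{E:order} below plays the part that Schur's bow lemma plays in his proof.
\end{rmk}

\subsection*{Outline of the sections}
In \S\ref{S:flows} we study the gradient flows of all height functions on $N$ at once. The curvature bound singles out certain families of orbits, called necks, which join a local minimum to a local maximum and cut $N$ into pieces. The constant $\frac{2\pi}3$ enters through Lemma \ref{L:plane}.

In \S\ref{S:spheres} it is shown, by an argument of Borsuk--Ulam type, that $N$ is a homotopy sphere if no neck cuts it in an essential way.

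In \S\ref{S:products} we use the fact that an essential neck can be moved through every point of $N$ to deduce that $N$ is a product. The proof of Theorem \ref{T:main} is completed there, and three questions are stated.

\section{Gradient flows of height functions}\label{S:flows}

From now on $f$ is as in Theorem \ref{T:main}. Let $f_r=\cos r\,f+\sin r\,\nu$. If $r$ is not a principal radius, then $f_r$ is an immersion with normal $\cos r\,\nu-\sin r\,f$, and its principal radii are those of $f$ minus $r$; compare \cite[\S1]{Zuehlke}. Replacing $f$ by $f_r$, with $r$ the midpoint of the complement of $J(f)$, we may assume that the shape operator $A$ satisfies
\[
\|A\|\le c\quad\text{for a constant } 0<c<\sqrt3 .
\]

For $v\in\Ss^{n+1}$ define $z=x+iy\colon N\to\mathbb C$ by $x=\langle v,f\rangle$ and $y=\langle v,\nu\rangle$. Then
\begin{equation}\label{E:basic}
|\nabla x|^2=1-|z|^2,\qquad \nabla y=-A\nabla x,\qquad \nabla^2x=yA-xI .
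\end{equation}
By the critical points, the flow and the orbits of $v$ we mean those of $\nabla x$. The critical points are given by $|z|=1$. Those with $|x|\ge\rt$, that is, with $|y|\le\frac12$, are nondegenerate local maxima or minima according to the sign of $x$.

\begin{dfn}[poles, balanced pairs]
A critical point is an \emph{upper pole} if $x>\rt$, and a \emph{lower pole} if $x<-\rt$. A \emph{balanced pair} $b=(v,p,m,\gamma)$ over $v$ consists of an upper pole $p$ and a lower pole $m$ with $y(p)=y(m)$, together with a homotopy class $\gamma$ of paths from $m$ to $p$. The space of all balanced pairs is denoted by $\cB$.
\end{dfn}

Thus $p$ is an upper pole of $v$ exactly when $v=f_s(p)$ with $|s|<\frac\pi6$.

\begin{lem}\label{L:B}
After an arbitrarily small normal translation of $f$, the space $\cB$ is an $n$-manifold (possibly empty or disconnected), $v\colon\cB\to\Ss^{n+1}$ is an immersion, and $p,m\colon\cB\to N$ are local diffeomorphisms. The orientations pulled back by $p$ and $m$ differ by the sign $(-1)^n$.
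\end{lem}

\begin{proof}
Let $\delta=\operatorname{arccot}c>\frac\pi6$. The map $(p,s)\mapsto f_s(p)$ is a local diffeomorphism on $N\times(-\delta,\delta)$. Hence the quadruples $(v,p,m,\gamma)$ with
\[
v=f_s(p)=-f_{s'}(m),\qquad |s|,|s'|<\delta,
\]
form a second countable manifold on which $v$ is a local diffeomorphism. In the metric pulled back by $v$ we have $|\nabla s|=|\nabla s'|=1$. Since $y(p)=\sin s$ and $y(m)=-\sin s'$, the space $\cB$ is an open subset of the level $s+s'=0$. Likewise, for small $r$, the balanced pairs of $f_r$ form an open subset of the level $s+s'=2r$. By Sard's theorem this level can be taken to be regular. On it,
\[
\langle\nabla s,\nabla(s+s')\rangle=\langle\nabla s',\nabla(s+s')\rangle=\tfrac12|\nabla(s+s')|^2>0 .
\]
The fibers of $p$ and $m$ are integral curves of $\nabla s$ and $\nabla s'$, so they cross the level transversely and in the same direction. Finally, the antipodal map of $\Ss^{n+1}$ has degree $(-1)^n$.
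\end{proof}

We assume that this translation has been made and that $c$ has been adjusted accordingly. Define a closed partial order on $\mathbb C$ by
\begin{equation}\label{E:order}
x+iy\preceq x'+iy'\iff |y'-y|\le c\,(x'-x).
\end{equation}
By \eqref{E:basic}, $z$ is nondecreasing along orbits for this order. It therefore has limits $z^\pm=x^\pm+iy^\pm$ as time tends to $\pm\infty$, and $|z^\pm|=1$. We regard these limits as functions on $\Ss^{n+1}\times N$. Replacing $v$ by $-v$ reverses the flow and changes the sign of $z$, while replacing $\nu$ by $-\nu$ conjugates $z$. These symmetries will be used freely.

\begin{lem}\label{L:plane}
Let $t,t'\in[-\frac\pi2,\frac\pi2]$ and $e^{it}\preceq e^{it'}$.
\begin{enumerate}
\item[(a)] If $t'\ge\frac\pi6$, then $t>0$.
\item[(b)] There is a constant $\eps=\eps(c)>0$ such that $h+2\sin t'>\eps$ whenever $t\ge\frac\pi6$, $h\in\R$ and $ih\preceq e^{it}$.
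\end{enumerate}
\end{lem}

\begin{proof}
If $t\ne t'$, then $|t'|<|t|$, and \eqref{E:order} reads $\big|\cot\frac{t+t'}2\big|\le c$. Hence $|t+t'|>\frac\pi3$. This is impossible if $-\frac\pi2\le t<-t'\le-\frac\pi6$, which proves (a). In (b) we obtain
\[
t'\ge\tfrac\pi3-t\qquad\text{and}\qquad h\ge\sin t-c\cos t\ge-2\sin\big(\tfrac\pi3-t\big).
\]
The first inequality is strict unless $t=\frac\pi6$, and the last is strict unless $t=\frac\pi2$. So $h+2\sin t'>0$, and the admissible triples $(h,t,t')$ form a compact set.
\end{proof}

Call an orbit \emph{crossing} if it is nonconstant and meets $\{x=0\}$. It then does so once and transversely, at a point where $z=ih$, say. For such an orbit put
\[
\phi^\pm=h+2y^\pm,\qquad \psi^\pm=\max\{-1,\min\{1,\phi^\pm/\eps\}\}.
\]
We define a function $\psi$, with values in $[-1,1]$, on the complement of the poles in $\Ss^{n+1}\times N$. On a crossing orbit, parametrized so as to cross at time $0$, it equals $\psi^-$ until time $-1$, equals $\psi^+$ after time $1$, and is affine in between. Any other orbit which is not a pole lies in $\{x\ge0\}$ and has $|y^-|\ge\frac12$, or lies in $\{x\le0\}$ and has $|y^+|\ge\frac12$. On it we set $\psi=\sign y^-$ or $\psi=\sign y^+$, respectively.

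\begin{lem}\label{L:psi}
Suppose that $q$ is not a pole of $v$.
\begin{enumerate}
\item[(a)] If the orbit of $q$ is crossing, then near $(v,q)$ either $\phi^+>\eps$, or $\phi^+<-\eps$, or all orbits converge to a continuously varying upper pole. The same holds for $\phi^-$ and lower poles.
\item[(b)] If it is not crossing, then $(v,q)$ has a neighborhood on which $\psi$, where defined, is a constant $\pm1$, and which meets no crossing orbit with $|\phi^+|,|\phi^-|\le\eps$.
\end{enumerate}
In particular, $\psi^\pm$ and $\psi$ are continuous.
\end{lem}

\begin{proof}
Let $(v_j,q_j)\to(v,q)$, where $q_j$ is not a pole of $v_j$. We pass to subsequences whenever necessary.

(a) If $|y^+|<\frac12$, the orbit converges to an upper pole, and this is an open condition. If $y^+\ge\frac12$, then $ih\preceq z^+\preceq\lim z_j^+$ by continuity of the flow, so $\phi^+_j>\eps$ for large $j$ by Lemma \ref{L:plane}(b). The other cases are symmetric.

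(b) By symmetry we may assume that the orbit lies in $\{x\ge0\}$ and that $z^-=e^{it}$ with $\frac\pi6\le t\le\frac\pi2$. The orbit of $q_j$ contains a point $q_j'$ with $z(q_j')\to e^{it}$. There are three cases.

If these orbits lie in $\{x\ge0\}$, then $\lim z_j^-\preceq e^{it}$, so $y_j^->0$ by Lemma \ref{L:plane}(a). If they lie in $\{x\le0\}$, then $z(q)=i$ and $z_j^+\to i$, so $y_j^+>0$.

If they are crossing, then $\lim ih_j$ is comparable with $e^{it}$, so $\lim ih_j\preceq e^{it}\preceq\lim z_j^+$. Hence $\phi_j^+>\eps$. When $x(q)>0$, the time from the crossing to $q_j$ tends to $+\infty$. When $x(q)=0$, we have $z(q)=i$, and symmetry gives $\phi_j^->\eps$ as well.

In all cases $\psi(v_j,q_j)=1$ for large $j$.
\end{proof}

\begin{dfn}[neck]
The \emph{neck} $K_b$ of $b=(v,p,m,\gamma)\in\cB$ is the union of $\{p,m\}$ and all orbits from $m$ to $p$ in the class $\gamma$ for which $|\phi^+|\le\eps$. (On such orbits $\phi^+=\phi^-$.) We call $b$ \emph{active} if there is at least one such orbit. Define $\theta_b\colon N\setminus\{p,m\}\to\Ss^1$ by
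\[
\theta_b=-e^{2i\arcsin\psi}\ \text{ on } K_b,\qquad \theta_b=1\ \text{ elsewhere}.
\]
\end{dfn}

By Lemma \ref{L:psi}, the points of $\Ss^{n+1}\times N$ where $x=0$ and $\phi^+=\phi^-\in[-\eps,\eps]$ form a compact set. The orbit through each of them belongs to the neck of a continuously varying balanced pair. Consequently the active pairs form a compact subset of $\cB$. Moreover, $K_b$ is compact, any neighborhood of it contains $K_{b'}$ for $b'$ near $b$, and $\theta_b(q)$ is continuous in $(b,q)$.

Suppose that $\theta_b=e^{2\pi i\beta}$ for a continuous real function $\beta$. Then $\beta$ is constant along orbits, hence bounded, and it is integer-valued off $K_b$. Let $W_p\cong\R^n$ be the basin of attraction of $p$, and put
\[
X_b^k=\{q\in N\setminus K_b:\beta(q)=k\},\qquad U_b^k=X_b^k\cup W_p\qquad(k\in\Z).
\]
The open sets $U^k_b$ cover $N\setminus\{m\}$, and any two of them intersect in $W_p$. Therefore
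\begin{equation}\label{E:wedge}
N\setminus\{m\}\simeq\bigvee_kU_b^k .
\end{equation}

\begin{dfn}[essential pairs]\label{D:ess}
A pair $b\in\cB$ is \emph{inessential} if such a $\beta$ exists and can be chosen so that $U_b^k$ is contractible for all $k\ne0$. Otherwise it is \emph{essential}.
\end{dfn}

\begin{exm}
Consider $\frac1{\sqrt2}(\Ss^d\times\Ss^{n-d})$ with $2\le d\le n-2$, and take $v=p=-m$. The neck is a thickening of the set of points whose two coordinates are equally far from those of $p$, and \eqref{E:wedge} is the splitting $\Ss^d\vee\Ss^{n-d}$. This pair is essential.
\end{exm}

To vary $v$ we use the standard continuation of attractors; compare \cite{Conley}. An open set $G\subset N$ will be called a \emph{trap} for $v$ if it is forward invariant, it contains the $\omega$-limit sets of its points, and its critical points form a compact set. A \emph{block} for $G$ is a compact smooth domain $D\subset G$, not necessarily connected, which contains these critical points in its interior and along whose boundary $\nabla x$ points strictly inwards.

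\begin{lem}\label{L:block}
Every compact subset of a trap $G$ lies in a block, and every block is a deformation retract of $G$.
\end{lem}

\begin{proof}
Let $V\subset G$ be a compact neighborhood of the critical points of $G$, and let $\varphi$ be the flow. By compactness there is a $T$ such that every point of $V$ returns to $V$ at some time in $[1,T]$. Hence $V'=\varphi_{[0,T]}(V)$ is compact and forward invariant. A point of $\bigcap_{\tau\ge0}\varphi_\tau(V')$ has its $\alpha$-limit set in the interior of $V$, so it is interior to $V'$. This intersection is thus an attractor, and its basin contains $G$. A small sublevel set of a smooth Lyapunov function for it \cite{Wilson} is a block $D$.

Every orbit in $G$ enters any given block transversely and stays there, which yields the retraction. Finally, let $Y\subset G$ be compact. The orbits through $G\setminus\operatorname{int}D$ identify this set with $\{(q,\tau)\in\partial D\times\R:-\sigma(q)<\tau\le0\}$, where $\sigma\colon\partial D\to(0,\infty]$ is lower semicontinuous. Enlarging $D$ up to the graph of a suitable smooth function gives a block containing $Y$.
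\end{proof}

\begin{crl}\label{C:closed}
If $b$ is essential, then its component in $\cB$ is compact and consists of essential, active pairs.
\end{crl}

\begin{proof}
The existence of $\beta$ is a locally constant condition on $b$, and locally $\beta$ can be chosen continuously in $b$. Each $U_b^k$ is a trap, and a block for it is also a block for $U_{b'}^k$ when $b'$ is near $b$. So the homotopy type of $U^k_b$ is locally constant, and the essential pairs form an open and closed subset of $\cB$. An inactive pair is inessential, since one can take $\beta=0$. As the active pairs form a compact set, the assertion follows.
\end{proof}

\section{Hypersurfaces without essential pairs}\label{S:spheres}

This section is devoted to the following result.

\begin{prp}\label{P:sphere}
If every balanced pair is inessential, then $N$ is a homotopy sphere.
\end{prp}

Call an open subset of a manifold \emph{trivial} if each of its compact subsets is null-homotopic in the manifold.

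\begin{lem}\label{L:cat}
A closed, connected, oriented manifold of dimension at least $2$ which is the union of two trivial open sets is a homotopy sphere.
\end{lem}

\begin{proof}
After shrinking the two sets, we see that the reduced Lusternik--Schnirelmann category is at most $1$. So the fundamental group is free and, over any field, products of classes of positive degree vanish \cite{CLOT}. By Poincar\'e duality the manifold is a homology sphere. Its fundamental group is then free and perfect, hence trivial.
\end{proof}

The plan for Proposition \ref{P:sphere} is to choose, in a homological sense, a point of $N$ for every $v\in\Ss^{n+1}$, in such a way that $v$ and $-v$ receive different points. This is prevented by the classical Borsuk--Ulam obstruction for maps into manifolds (compare \cite{ConFlo}), which is rederived in step 6 in the form that we need.

\begin{proof}[Proof of Proposition \ref{P:sphere}]
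Suppose that $N$ is not a homotopy sphere. Homology is taken with coefficients in $\Z_2$.

\step1 Normalization of the functions $\beta$.

For each $b$, the function $\beta=\beta_b$ of Definition \ref{D:ess} is unique. Otherwise all $U_b^k$ would be contractible, and so would $N\setminus\{m\}$, contrary to Lemma \ref{L:cat}. By the proof of Corollary \ref{C:closed}, $\beta_b$ depends continuously on $b$. It vanishes if $b$ is inactive.

The pair $-b=(-v,m,p,\gamma^{-1})$ has the same neck as $b$, and $\theta_{-b}=\bar\theta_b$. We claim that $\beta_{-b}=-\beta_b$. If not, then $X_b^0=X_{-b}^j$ for some $j\ne0$. The contractible sets $U_{-b}^j$ and $\bigcup_{k\ne0}U_b^k$ then cover $N$, again contrary to Lemma \ref{L:cat}.

Let $P_v$ be the finite set of active pairs over $v$. For $v'$ near $v$, each $b\in P_v$ continues to a quadruple $b'=(v',p',m',\gamma')$, where $p'$ and $m'$ are poles of $v'$. Put
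\[
e_b=\sign\big(y(p')-y(m')\big)\in\{-1,0,1\}.
\]
Then $P_{v'}$ consists of some of the $b'$ with $e_b=0$, and we regard it as a subset of $P_v$. Note that $e_{-b}=e_b$.

\step2 There are bounded continuous real functions $\lambda_v$, defined off the poles of $v$, such that:
\begin{enumerate}
\item[(i)] $\lambda_v$ is nondecreasing along orbits, and near each critical point which is not a pole it is a constant in $\Z+\frac12$;
\item[(ii)] $\lambda_{v'}\approx\lambda_v+\sum_{b\in P_v}e_b\beta_b$;
\item[(iii)] $\lambda_{-v}=-\lambda_v$.
\end{enumerate}
Here $\approx$ means that the difference tends to $0$ as $v'\to v$, uniformly outside any neighborhood of the poles of $v$.

Let $\eta=1$ where $y^+\ge y^-$ and $\eta=-1$ elsewhere. Set
\[
\Theta=\eta\sqrt{1-\psi^2}+i\psi,\qquad \Lambda_v=\Theta\cdot\exp\Big(-\pi i\sum_{b\in P_v}\beta_b\Big).
\]
The function $\Theta$ is continuous in $(v,q)$ where $|\psi|=1$. It is also continuous where $\psi^+\ne\psi^-$, because there $\eta=\sign(\psi^+-\psi^-)$. Any remaining point is interior to a neck $K_b$. Near such a point $\eta=1$ for the given $v$, while for $v'$ we have $\eta=-1$ exactly when $e_b=-1$. Changing $\eta$ from $1$ to $-1$ on $K_b$ divides $\Theta$ by $\theta_b=e^{2\pi i\beta_b}$. It follows that $\Lambda_v$ is continuous and that
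\begin{equation}\label{E:Lambda}
\Lambda_{v'}\approx\Lambda_v\exp\Big(\pi i\sum_{b\in P_v}e_b\beta_b\Big),\qquad \Lambda_{-v}=\bar\Lambda_v .
\end{equation}
A pole of $v'$ which does not continue a pole of $v$ is a removable singularity of $\Lambda_{v'}$, by Lemma \ref{L:psi}(b).

The homotopy class of the circle-valued map $\Lambda_v$ comes from a unique element of $H^1(N;\Z)$. This is automatic if $n\ge3$. If $n=2$, then by \eqref{E:Lambda} the winding number around the upper pole $p$ of $v=f_s(p)$ is independent of $s$, and it vanishes for $s$ near $\frac\pi6$ by the preceding remark. Lower poles are treated by symmetry. By \eqref{E:Lambda}, this element of $H^1(N;\Z)$ is independent of $v$ and changes sign with $v$. Hence it is zero.

Thus $\Lambda_v=e^{\pi i\lambda_v}$, with $\lambda_v$ unique up to an even integer. Continuation according to (ii) makes the set of all these lifts a covering space of $\Ss^{n+1}$. Choose a section. Then $\lambda_v+\lambda_{-v}$ is an even integer independent of $v$, and subtracting half of it from every $\lambda_v$ gives (iii).

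Along an orbit the $\beta_b$ are constant. The argument of $\Theta$ is either $\arcsin\psi$ with $\psi$ nondecreasing, or $\pi-\arcsin\psi$ with $\psi$ nonincreasing. Together with Lemma \ref{L:psi}(b), this proves (i). Near a pole $\lambda_v$ is constant along orbits, so it is bounded.

\step3 Labels and their continuation.

For $\bk=(k_b)\in\Z^{P_v}$ let $X^{\bk}=\bigcap_bX_b^{k_b}$. A \emph{label} at $v$ is a pair $a=(\bk,l)$ with $l\in\Z$, where $\bk=0$ or $X^{\bk}\ne\emptyset$. We write $0$ for the label $(0,0)$, and $-a$ for the label $(-\bk,-l)$ at $-v$. Let $E=\{x>\rt\}$. This set has one component for each upper pole, and each component is contractible. Define
\begin{align*}
F_a&=E\cup\{q\in X^{\bk}:x(q)>-\rt\},\\
G_a&=E\cup\{q\in X^{\bk}:x(q)>-\rt,\ \lambda_v(q)>l\}.
\end{align*}
These are traps, and for a given $v$ only finitely many different sets occur. By (iii),
\begin{equation}\label{E:disjoint}
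G_a\cap G_{-a}=\emptyset,\qquad F_a\cap F_{-\tilde a}=\emptyset\quad\text{if }\tilde a=(\tilde{\bk},\tilde l)\text{ with }\tilde{\bk}\ne\bk .
\end{equation}
If $\bk\ne0$, then $F_a$ and $G_a$ are trivial: apart from some components of $E$, they lie in a contractible set $U_b^{k_b}$.

For $v'$ near $v$, the \emph{continuation} of $a$ is the label
\[
a'=\Big(\bk|_{P_{v'}}\,,\ l+\sum_{b\in P_v}e_bk_b\Big).
\]
Continuation is transitive. Here one uses that if $b'$ is balanced but inactive, then $\beta_b$ is close to $\beta_{b'}=0$, so that $k_b=0$. By (ii), any compact subset of $G_a$ lies in $G_{a'}$ once $v'$ is close enough to $v$, and likewise for $F$. Using blocks, we obtain maps
\begin{equation}\label{E:cont}
\bigoplus_{a\mapsto a'}H_i(G_a)\to H_i(G_{a'}),\qquad \bigoplus_{a\mapsto a'}H_i(F_a)\to H_i(F_{a'}).
\end{equation}
We claim that for all $v'$ near $v$ and all labels $a'$ at $v'$, these maps are bijective for $1\le i\le n-2$ and surjective for $i=n-1$. We also claim that continuation matches the nontrivial components of $G_0(v)$ bijectively with those of $G_0(v')$.

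Let $G=E\cup\bigcup_{a\mapsto a'}G_a$. The labels occurring here have distinct $\bk$. For $b\in P_v$, the neck $K_b$ meets $G$ only in the component of $E$ containing $p$. So, up to homotopy and contractible components, $G$ is the wedge at $p$ of the sets $E\cup(G\cap X_b^k)$, and those with $k\ne0$ are trivial. Apply this to all $b\in P_v$ in turn. We find that $H_i(G)=\bigoplus H_i(G_a)$ for $i\ge1$. If $a'=0$, we also find that the nontrivial components of $G$ correspond bijectively to those of $G_0(v)$.

Now take a block $D$ for $G$ containing the chosen blocks for the $G_a$. For $v'$ near $v$, it lies in $G_{a'}$ and the gradient still points into it. By (i) and (ii), the only critical points of $G_{a'}$ outside $D$ continue critical points of $v$ with $|x|=\rt$. These are finitely many nondegenerate extrema. If the minima among them are removed from $G_{a'}$, what remains is the disjoint union of a set which deformation retracts to $D$ and of contractible sets around the maxima.

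Putting finitely many points back does not change $H_i$ for $i\le n-2$, and is surjective on $H_{n-1}$. Nor does it affect the triviality of a component. Indeed, if the component is not all of $N$, its compact subsets can be isotoped off these points. If it is all of $N$, it is nontrivial with or without them, by Lemma \ref{L:cat}. This proves the claims for $G$, and the proof for $F$ is the same.

The same wedge decomposition applies to the union of all $F_a$. This union is a trap containing all critical points except finitely many nondegenerate minima, so it is homotopy equivalent to $N$ minus a finite set. Hence $H_i(F_a)$ injects into $H_i(N)$ for $1\le i\le n-2$. In particular,
\begin{equation}\label{E:acyclic}
H_i(F_a)=0\qquad(\bk\ne0,\ 1\le i\le n-2).
\end{equation}

\step4 There are components $R_v$ of $G_0(v)$ such that each point of $R_v$ lies in $R_{v'}$ for $v'$ near $v$.

By step 3, the nontrivial components of the sets $G_0(v)$ form a covering space of $\Ss^{n+1}$. It suffices to show that this space is nonempty. For almost every $v$ we have $P_v=\emptyset$, and no critical point has $|x|=\rt$. Then every critical point lies in $G_0(v)$ or in $G_0(-v)$. Since $G_0(-v)$ is open and backward invariant, a point which does not flow into $G_0(v)$ belongs to $G_0(-v)$. If both sets were trivial, $N$ would therefore be a union of two trivial open sets, contrary to Lemma \ref{L:cat}.

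\step5 Three complexes of sheaves on $\Ss^{n+1}$.

Let $C$ be the singular chain complex of $N$, truncated by replacing $C_n$ with $C_n/\partial C_{n+1}$ and all higher groups with $0$. A chain $u\in C_n$ has a multiplicity $\deg_qu\in\Z_2$ at each point $q$ off the support of $\partial u$. It is locally constant in $q$, and it changes when the fundamental class $[N]$ is added to $u$.

For a label $a=(\bk,l)$ at $v$ we define chain complexes $\cG_a\subset\cF_a$. Writing $Y$ for $G_a$ or $F_a$, respectively, they consist of the following chains.
\begin{itemize}
\item In degree $0$: boundaries of $1$-chains in $Y$, to which arbitrary $0$-chains in $R_v$ may be added if $a=0$.
\item In degrees $1,\dots,n-1$: all chains in $Y$.
\item In degree $n$: the elements $u\in C_n$ such that $\partial u$ lies in $Y$, with two modifications. If $\bk\ne0$, and also in the case of $\cG_0$, we require that $\deg u=0$ on $R_{-v}$. If $\bk=0$ and $l\ne0$, we take $u$ modulo $[N]$.
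\end{itemize}
The condition on $\deg u$ makes sense by \eqref{E:disjoint}, and exactly one of $u$ and $u+[N]$ satisfies it. The homology of these complexes is therefore as follows. In degree $0$ it is $\Z_2$ if $a=0$, and zero otherwise. In degrees $1\le i\le n-2$ it is $H_i(Y)$. In degree $n-1$ it is the image of $H_{n-1}(Y)$ in $H_{n-1}(N)$. In degree $n$ it vanishes, except for $\cF_0$.

Chains have compact support. So an element of $\cF_a$ defines an element of $\cF_{a'}$ for $v'$ near $v$, and similarly for $\cG$. Taking these as local sections, we obtain complexes of sheaves
\[
\cG\subset\cF\supset\cF_0
\]
on $\Ss^{n+1}$, whose stalks at $v$ are $\bigoplus_a\cG_a$, $\bigoplus_a\cF_a$ and the summand $\cF_0$. The last of these is also a subcomplex of the constant complex $C$.

By \eqref{E:cont}, \eqref{E:acyclic} and the triviality of $F_a$ for $\bk\ne0$, the homology sheaves $\mathcal H_i$ of $\cG$ and of $\cF/\cF_0$ are locally constant, hence constant. Those of $\cG$ lie in degrees $0,\dots,n-1$, with $\mathcal H_0=\Z_2$. Those of $\cF/\cF_0$ lie in degrees $1,\dots,n-1$.

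Place $i$-chains in cohomological degree $-i$ and consider the hypercohomology spectral sequences. The cohomology of $\Ss^{n+1}$ with constant coefficients vanishes in degrees $1,\dots,n$. This has three consequences.
\begin{itemize}
\item Some $\xi\in\Hh^0(\cG)$ restricts to the generator of $\mathcal H_0$, because the obstructions lie in $H^{i+1}(\Ss^{n+1};\mathcal H_i)$ with $1\le i\le n-1$.
\item $\Hh^0(\cF/\cF_0)=0$, so the image of $\xi$ in $\Hh^0(\cF)$ comes from some $\xi_0\in\Hh^0(\cF_0)$.
\item $\Hh^0(C)=H_0(N)$, so $\xi_0$ maps to the class $o\in\Hh^0(C)$ of a constant point.
\end{itemize}

\step6 The Borsuk--Ulam obstruction.

For a bounded complex $\mathcal A$ of sheaves of $\Z_2$-vector spaces on $\Ss^{n+1}$, the tensor product of $\mathcal A$ with its antipodal image descends to a complex $\mathcal A^{(2)}$ on $\RP^{n+1}$, with stalks $\mathcal A_v\otimes\mathcal A_{-v}$. This functor preserves quasi-isomorphisms and takes the constant sheaf $\Z_2$ to the constant sheaf $\Z_2$. A class $\zeta\in\Hh^0(\mathcal A)$ is a morphism $\Z_2\to\mathcal A$ in the derived category. It therefore determines a class $\zeta^{(2)}\in\Hh^0(\mathcal A^{(2)})$, naturally in $\mathcal A$.

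Let $\Delta\subset N\times N$ be the diagonal. Truncate the chain complex of the pair $(N\times N,N\times N\setminus\Delta)$ in degree $n$ as above. The homology of the result is $\Z_2$, concentrated in degree $n$. With the interchange of factors as monodromy, it defines a complex $\cD$ of locally constant sheaves on $\RP^{n+1}$. The shuffle cross product of chains is symmetric, so it defines a morphism $\mu_C\colon C^{(2)}\to\cD$.

The class $\mu_C(o^{(2)})\in\Hh^0(\cD)=H^n(\RP^{n+1};\Z_2)$ can be computed in an open ball $B\subset N$. The pair $(B\times B,B\times B\setminus\Delta)$ is equivariantly homotopy equivalent to $(\R^n,\R^n\setminus0)$ with the involution $-1$, and a constant point corresponds to the origin. So this class is the mod~$2$ Euler class of the sum of $n$ tautological line bundles. Hence
\begin{equation}\label{E:BU}
\mu_C(o^{(2)})\ne0 .
\end{equation}

On the other hand, $u\times w=0$ in $\cD$ in each of the following cases:
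\begin{enumerate}
\item[(A)] $u\in\cG_a$ and $w\in\cG_{-a}$;
\item[(B)] $u\in\cF_a$ and $w\in\cF_{-\tilde a}$, where $\tilde{\bk}\ne\bk$.
\end{enumerate}
If both degrees are less than $n$, this follows from \eqref{E:disjoint}. By symmetry, it remains to consider degrees $n$ and $0$. Then $u\times w$ is a relative cycle, whose class is the sum of the multiplicities of $u$ at the points of $w$. This sum vanishes if $w$ bounds in a set disjoint from $\partial u$. The only other generators are the points of $R_{-v}$. When these occur, $u$ lies in $\cG_0$ or has $\bk\ne0$, so its multiplicity there is $0$.

Define $\mu\colon\cF^{(2)}\to\cD$ on stalks to be the cross product on each $\cF_a\otimes\cF_{-a}$, and zero on all other summands. It is well defined modulo $[N]$, since for $a\ne0$ all $0$-chains are boundaries. It is also compatible with continuation: two different labels with the same continuation have different $\bk$, and then (B) applies. So $\mu$ is a morphism of complexes of sheaves. It agrees with $\mu_C$ on $\cF_0^{(2)}$, and by (A) it vanishes on $\cG^{(2)}$. Therefore
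\[
\mu_C(o^{(2)})=\mu(\xi_0^{(2)})=\mu(\xi^{(2)})=0,
\]
which contradicts \eqref{E:BU}.
\end{proof}

\section{Hypersurfaces with an essential pair}\label{S:products}

Assume now that there is an essential pair, and let $\cB_0$ be its component in $\cB$. By Lemma \ref{L:B} and Corollary \ref{C:closed}, the maps $p,m\colon\cB_0\to N$ are finite coverings.

Let $\tN$ be the universal cover of $N$. A balanced pair lifts to triples $(v,p,m)$ with $p,m\in\tN$, which we also call pairs. Let $\cM$ be a component of the space of lifts of elements of $\cB_0$. Then $p,m\colon\cM\to\tN$ are coverings, hence diffeomorphisms. Put $\alpha=m\circ p^{-1}\colon\tN\to\tN$.

\begin{lem}\label{L:Lefschetz}
$\tN$ is not a closed rational homology sphere. If $n=2$, then $N$ is a torus.
\end{lem}

\begin{proof}
The map $\alpha$ has no fixed points, and its degree is $(-1)^n$ by Lemma \ref{L:B}. On a rational homology sphere its Lefschetz number would be $2$.

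If $n=2$, it follows that $N$ has a metric of nonpositive curvature. The geodesics in the classes $\gamma$ give a homotopy between $m$ and $p$, as maps $\cB_0\to N$. Their coincidence number is therefore $\deg(p)\chi(N)$. They have no coincidences, so $\chi(N)=0$.
\end{proof}

From now on $n\ge3$, and the sets $K_b$, $X_b^k$, $U_b^k$ are formed in $\tN$. Since $\tN\setminus\{p,m\}$ and $\cM$ are simply connected, the functions $\beta$ exist and can be chosen continuously in $b\in\cM$. The splitting \eqref{E:wedge} holds for $\tN$, so each $U_b^k$ is simply connected. The necks are compact and connected, and their diameters are bounded because $\cB_0$ is compact. We shall use two observations.

\begin{enumerate}
\item[(O1)] The flow carries any compact subset of $U_b^k$ into the union of $X_b^k$ and an arbitrarily small neighborhood of $p$.
\item[(O2)] If $b,b'$ are active pairs over the same $v$ with $p\ne p'$ and $m\ne m'$, then $\tN=X_b^k\cup X_{b'}^{k'}$ for some $k,k'$.
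\end{enumerate}
The first is clear. For the second, note that the two necks are disjoint, so $K_{b'}$ lies in some $X_b^k$. The complement of $X_b^k$ is the union of $K_b$ and some components of $\tN\setminus K_b$. It is thus connected and misses $K_{b'}$, so it lies in some $X_{b'}^{k'}$.

\begin{lem}\label{L:lift}
Let $b\in\cM$. It is impossible to choose $\beta$ so that $Y=\tN\setminus X_b^0$ is compact and $U_b^k$ is acyclic over $\Z$ for all $k\ne0$.
\end{lem}

\begin{proof}
Suppose otherwise. Then these sets $U_b^k$ are contractible. Let $g\ne1$ be a deck transformation. By (O2), $\tN=X_b^k\cup gX_b^{k'}$ for some $k,k'$.

If $k,k'\ne0$, then $\tN$ is compact, and it is a homotopy sphere by Lemma \ref{L:cat}. This contradicts Lemma \ref{L:Lefschetz}. If $k'=0\ne k$, then $gY\subset X_b^k\subsetneq Y$, but an isometry cannot map a compact set onto a proper subset of itself. The case $k=0\ne k'$ is symmetric.

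Hence $k=k'=0$, that is, $Y\cap gY=\emptyset$. As $Y$ is closed and invariant under the flow, it also misses $gW_p$. So the sets $U_b^k$ with $k\ne0$ project homeomorphically into $N$. The sum of all translates of $\beta$ descends to $N$ and shows that the image of $b$ in $\cB_0$ is inessential, a contradiction.
\end{proof}

\begin{prp}\label{P:infinite}
If $\pi_1(N)$ is infinite, then $N$ is homotopy equivalent to $\Ss^1\times\Ss^{n-1}$.
\end{prp}

\begin{proof}
We use integer coefficients. For $1\le i\le n-2$, \eqref{E:wedge} gives $H_i(\tN)=\bigoplus_kH_i(U_b^k)$. A cycle in $U_b^k$ stays in $U_{b'}^k$ for $b'$ near $b$, so this decomposition is independent of $b\in\cM$. Similarly, $\beta$ takes a value at each end of $\tN$, and this value is independent of $b$.

Being a noncompact cover of a closed manifold, $\tN$ contains a geodesic line. Let $L$ be any such line, and let $k$ be the value of $\beta$ at one of its ends. A given compact set can be joined to the corresponding half of $L$. If $p$ is far enough along the other half, all of this avoids $K_b$, so the compact set lies in $X_b^k$. Therefore
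\begin{equation}\label{E:end}
H_i(\tN)=H_i(U_b^k)\qquad(1\le i\le n-2).
\end{equation}

Suppose that all ends have the same value, say $0$. Then $\tN\setminus X_b^0$ is compact, and by \eqref{E:end} we have $H_i(U_b^k)=0$ for $k\ne0$ and $1\le i\le n-2$. The group $H_{n-1}(U_b^k)$ injects into $H_{n-1}(\tN\setminus\{m\})\cong H^1_c(\tN\setminus\{m\})$. By simple connectivity, classes in this group are detected by their intersection numbers with paths from $m$ to the ends of $\tN$. Each end can be joined to $m$ in $(X_b^0\cup K_b)\setminus\{p\}$: go until $K_b$ is first met, and then follow an orbit backwards. By (O1), cycles in $U_b^k$ can be moved off this path. So $U_b^k$ is acyclic for $k\ne0$, contrary to Lemma \ref{L:lift}.

Thus two ends have different values. A limit of minimizing segments between points tending to these ends is a line $L$ whose two ends have different values. By \eqref{E:end}, $H_i(\tN)=0$ for $1\le i\le n-2$. Moreover, every neck $K_b$ meets $L$. Since $p$ is arbitrary, $\tN$ lies within bounded distance of $L$. So $\tN$ has exactly two ends, $H_{n-1}(\tN)\cong H_c^1(\tN)\cong\Z$, and $\tN\simeq\Ss^{n-1}$.

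Disjoint compact connected sets which separate the two ends are linearly ordered: $K<K'$ if $K$ can be joined to the first end in the complement of $K'$. Let $g\ne1$ be a deck transformation. The necks $K_b$ and $gK_b$ are always disjoint, so their order is independent of $b\in\cM$. Letting $p$ tend to each end in turn, we see that $g$ cannot interchange the ends. Hence $g$ preserves the order, the sequence $g^jK_b$ is strictly monotone, and $g$ has infinite order.

A torsion-free group with two ends is infinite cyclic \cite{ScoWal}. Its generator preserves the ends and the orientation, so it acts trivially on $H_{n-1}(\tN)$. Thus $N$ is homotopy equivalent to the mapping torus of a self-map of $\Ss^{n-1}$ of degree $1$.
\end{proof}

\begin{prp}\label{P:finite}
If $\pi_1(N)$ is finite, then $N$ is simply connected, has the integral homology of $\Ss^d\times\Ss^{n-d}$ for some $2\le d\le\frac n2$, and admits a smooth embedding in $\Ss^{n+1}$.
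\end{prp}

\begin{proof}
By Lemma \ref{L:Lefschetz}, some $U_b^{k_0}$ has nonzero reduced rational homology. Put $U_0=U_b^{k_0}$ and $U_1=\bigcup_{k\ne k_0}U_b^k$. By Lemma \ref{L:lift}, $U_1$ is not acyclic over $\Z$. So there is a field over which neither set is acyclic.

Fix any such field. Let $H$ be the cohomology ring of $\tN$, with positive part $H^+$ and top class $\omega$. By \eqref{E:wedge},
\[
H^+/(\omega)=V_0\oplus V_1,\qquad V_0V_1=0,
\]
where the nonzero ideal $V_i$ consists of the classes which vanish on $U_{1-i}$. By Poincar\'e duality $\omega\in(H^+)^2$. Hence
\[
Q:=H^+/(H^+)^2=V_0/V_0^2\oplus V_1/V_1^2 .
\]

\step1 Each $V_i/V_i^2$ has dimension $1$, and homogeneous generators $u\in V_0$, $u'\in V_1$ satisfy $uu'=t\omega$ with $t\ne0$.

Identify $\cM$ with $\tN$ by means of $p$, and consider the open sets
\[
\cU_i=\{(p,q):q\in U_i(p)\}\subset\tN\times\tN\qquad(i=0,1).
\]
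Their union is the complement of the graph of $\alpha$. By the Gysin sequence, its cohomology ring is $(H\otimes H)/(\Gamma)$, where $\Gamma$ is the class of degree $n$ dual to this graph. The intersection $\cU_0\cap\cU_1$ is the union of the basins $\{p\}\times W_p$, so the inclusion of the diagonal into it is a homotopy equivalence. Let $I$ be the kernel of restriction to the diagonal. By the Mayer--Vietoris sequence, $I=I_0\oplus I_1$, where the elements of $I_i$ vanish on $\cU_{1-i}$. In particular $I_0I_1=0$.

Let $\mathfrak m$ be the positive part of $H\otimes H$, and write $\bar w=1\otimes w-w\otimes1$. In degrees less than $n$, the ideal $I$ is spanned by the elements $(r\otimes1)\bar w$ with $r\in H$ and $w\in H^+$. For homogeneous $u\in V_i$, let $\hat u$ be the component of $\bar u$ in $I_i$. The restriction of $\bar u-\hat u$ to a fiber $\{p\}\times(\tN\setminus\{m\})$ is the component of $u$ in $V_{1-i}$, which is zero. So $\bar u-\hat u$ is a combination of elements $(r\otimes1)\bar w$ with $r\in H^+$, and it belongs to $\mathfrak m^2$.

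Now let $u\in V_0$ and $u'\in V_1$ be homogeneous. In $H\otimes H$ we have
\[
\hat u\hat u'\in(\Gamma),\qquad \hat u\hat u'\equiv\bar u\bar u'\pmod{\mathfrak m^3}.
\]
The natural projection $H\otimes H\to Q\otimes Q$ annihilates $\mathfrak m^3$. Since $\Gamma\in\mathfrak m^2$, it maps the ideal $(\Gamma)$ to a space of dimension at most $1$. It maps $\bar u\bar u'$ to $-u\otimes u'\pm u'\otimes u$. As $u$ and $u'$ run through bases of $V_0/V_0^2$ and $V_1/V_1^2$, these tensors are linearly independent. So each basis has exactly one element. For these elements $\hat u\hat u'\notin\mathfrak m^3$, so $\hat u\hat u'$ is a nonzero scalar multiple of $\Gamma$. Restricting to $\{p\}\times\tN$ gives $uu'=t\omega$ with $t\ne0$.

\step2 $\tN$ has the integral homology of $\Ss^d\times\Ss^{n-d}$.

By step 1, $V_0$ and $V_1$ are spanned by the powers of $u$ and of $u'$ of degree less than $n$. By symmetry, suppose that $d=\deg u\le\deg u'=n-d$. Then $V_1$ is spanned by $u'$.

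Assume that $u^j\ne0$ for some $j\ge2$ with $jd<n$. Since $u^ju'=0$, Poincar\'e duality gives $u^i$ a nonzero multiple of $\omega$ for some $i>j$. Then $u^{i-1}$ and $u'$ are independent in degree $n-d$. But $d<n-d$, so $H^d$ is spanned by $u$, and this contradicts duality. Hence $\dim V_0=\dim V_1=1$.

It follows that $U_0$ and $U_1$ have reduced Euler characteristic $\pm1$. So neither is acyclic over any field, and the above applies to all fields. The assertion follows from the universal coefficient theorem, and $d\ge2$ because $\tN$ is simply connected.

\step3 Let $b\in\cM$, and let $b'$ be a deck translate of an element of $\cM$ lying over the same $v$. Then $p=p'$ or $m=m'$.

Otherwise $\tN=X_b^k\cup X_{b'}^{k'}$ by (O2). Use rational coefficients. By step 2, which applies to every element of $\cM$, the reduced cohomology of $U_{b'}^{k'}$ has dimension at most $1$. So some nonzero homogeneous class $w$ with $0<\deg w<n$ vanishes on $X_{b'}^{k'}$. This open set contains $p$ and every $X_b^j$ with $j\ne k$. By (O1), $w$ vanishes on $U_b^j$ for all $j\ne k$.

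Consequently $U_b^k$ is one of the two summands in \eqref{E:wedge} which are not acyclic. Up to a scalar, $w$ is one of the classes $u,u'$, and the other one vanishes on $U_b^k$. So $u$ and $u'$ vanish on two open sets which together cover $\tN$. This contradicts $uu'\ne0$.

\smallskip
Applying step 3 to $b'=gb$, we see that every deck transformation $g$ is trivial. Applying it to $b'\in\cM$, we see that the immersion $v\colon\cM\to\Ss^{n+1}$ is injective. Since $\cM$ is diffeomorphic to $\tN=N$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If there is no essential pair, then $N$ is a homotopy sphere by Proposition \ref{P:sphere}. It is homeomorphic to $\Ss^n$ by the generalized Poincar\'e conjecture, proved by Smale, Freedman and Perelman \cite{Smale,Freedman,MorTia}.

Suppose that there is an essential pair. If $n=2$, apply Lemma \ref{L:Lefschetz}. If $n\ge3$ and $\pi_1(N)$ is infinite, apply Proposition \ref{P:infinite} and the fact that a closed manifold homotopy equivalent to $\Ss^1\times\Ss^{n-1}$ is homeomorphic to it; see \cite[\S0]{KreLue}, together with \cite{MorTia} when $n=3$.

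In the remaining case Proposition \ref{P:finite} applies, and $n\ge4$. If $n=4$, then $N$ is spin and its intersection form has rank $2$, so this form is hyperbolic. By Freedman's classification \cite{Freedman}, $N$ is homeomorphic to $\Ss^2\times\Ss^2$.

For $n\ge5$ we conclude by a standard argument; compare \cite{Wall}. Embed $N$ in $\Ss^{n+1}$. By van Kampen's theorem, the two compact domains bounded by $N$ are simply connected. By the Mayer--Vietoris sequence and Alexander duality, one of them, say $\Omega$, has the homology of $\Ss^d$. Since $2d<n+1$, a generator of $H_d(\Omega)$ is represented by a sphere embedded in the interior. Its normal bundle is stably trivial and has rank $n+1-d>d\ge2$, so it is trivial. The complement in $\Omega$ of an open tubular neighborhood is a simply connected $h$-cobordism between $N$ and $\Ss^d\times\Ss^{n-d}$. By the $h$-cobordism theorem \cite{Smale}, these manifolds are diffeomorphic.

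Finally, in dimensions $2$ and $3$ homeomorphic manifolds are diffeomorphic.
\end{proof}

\begin{qtn}
Can an exotic sphere, or an exotic $\Ss^1\times\Ss^{n-1}$, be immersed in $\Ss^{n+1}$ with all principal curvatures less than $\sqrt3$ in absolute value?
\end{qtn}

\begin{qtn}
Which smooth closed hypersurfaces, other than spheres and products of two spheres, have $J(f)$ of length exactly $\frac{2\pi}3$?
\end{qtn}

\begin{qtn}
Let $f$ be complete and noncompact, with $J(f)$ of length less than $\frac{2\pi}3$. Must $N$ be homeomorphic to $\R^n$ or to $\R\times\Ss^{n-1}$?
\end{qtn}

\end{document}
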